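\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathbf m}
\newcommand{\vol}{\text{\it vol}}

\begin{document}

\title[Freeness of invariant 1-forms]
{Freeness of Invariant 1-Forms for Modular Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fields over which a polynomial ring of invariants forces the
module of invariant differential 1-forms to be free. They are the fields of
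characteristic zero, the prime fields, and the field with four elements. Over
the finite fields in this list, a basis is obtained from the exterior
derivatives of basic invariants by a change of basis and division by linear
forms. Over every field not in the list, we construct a counterexample in
dimension five. This settles a question of Hartmann and Shepler.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, the invariant differential forms of a finite reflection
group are generated by the derivatives of its invariant polynomials.
Transvections spoil this description in positive characteristic. In this
article, we decide over which fields the invariant 1-forms nevertheless remain a
free module whenever the invariant ring is polynomial.

Let $G\leq\Gl(V)$ be a finite group, where $V$ has dimension $n$ over a field
$\F$. We write
$$S=\F[V],\qquad R=S^G,\qquad \Om^1=S\otimes V^*,\qquad M=(\Om^1)^G.$$
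The group has {\bf polynomial invariants} if $R=\F[f_1,\ldots,f_n]$ for
homogeneous polynomials $f_i$, the {\bf basic invariants}. In that case the
$df_i$ are an $R$-basis of $M$ if the characteristic is zero
(Solomon~\cite{solomon}) or, more generally, if $G$ has no transvections
(Hartmann~\cite{hartmann}).

Hartmann and Shepler \cite[Theorem~7]{HS} allowed transvections. They proved
that invariant 1-forms $\om_1,\ldots,\om_n$ of a reflection group are a basis of
$M$ if their wedge product is an explicit product of linear forms times the
volume form. Broer and Chuai \cite{BC} gave a necessary and sufficient criterion
of this kind for all modules of covariants, and Hanson and Shepler \cite{HaS1}
made it explicit for further modules. These criteria recognize a basis but do
not say whether one exists. The first of the following questions was left open
in \cite{HS}, and both are raised again in \cite[Section~3]{HaS2}:
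\begin{itemize}
\item[(1)] Is $M$ a free $R$-module for every reflection group?
\item[(2)] Is $M$ a free $R$-module for every group with polynomial invariants?
\end{itemize}
Besides the cases above, freeness is known for nonmodular reflection groups, for
groups fixing a hyperplane pointwise, for groups containing $\Sl_n(\F_q)$, for
the full unipotent group \cite{HS}, and for reflection groups over a prime field
all of whose transvection root spaces are maximal (see \cite{HaS1, HaS2}). Over
$\F_2$, a positive answer to (2) follows from the degree count in
\cite[Example~2]{BC}.

In Theorem~\ref{main}, we answer the second question for every field:
\emph{the answer is yes if and only if $\F$ has characteristic zero, is a prime
field, or is $\F_4$.} Over $\F_p$ and $\F_4$, Theorem~\ref{free} shows that forms
satisfying the criterion of Hartmann and Shepler always exist. They arise by
dividing a suitable basis of $\bigoplus_iR\,df_i$ by linear forms defining
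reflecting hyperplanes, a pattern observed for examples in \cite[Section~6]{HS}.
Over every other field of positive characteristic, Theorem~\ref{counter} gives a
counterexample with $n=5$. The answer to the first question is no over every
field of positive characteristic (Proposition~\ref{nonpoly}).

The proof does not use a classification of reflection groups. In
Section~\ref{setup}, we replace $M$ by an $S$-module defined by divisibility
conditions along the reflecting hyperplanes. Section~\ref{criterion} reduces its
freeness to a condition on pointwise stabilizers of subspaces of codimension two,
and Section~\ref{local} verifies this condition. The counterexamples are in
Section~\ref{examples}.

\vspace{1ex}

{\bf Note:} Characteristic $2$ is allowed throughout. Forms are graded by the
degree of their coefficients.

\section{Reflection groups and divisibility conditions}\label{setup}

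We use two standard results. The first is due to Serre \cite{serre} (see also
\cite[Theorem~B]{kemper}), and the second is \cite[Theorem~3.7.5]{DK}.

\begin{prop}\label{standard}
\begin{enumerate}
\item If $G$ has polynomial invariants, then $G$ is generated by reflections, $S$
is free over $R$, and the pointwise stabilizer $G_X$ of any subspace $X\leq V$
has polynomial invariants.
\item A homogeneous system of parameters of $R$ generates $R$ if and only if the
product of its degrees is $|G|$.
\end{enumerate}
\end{prop}

For each hyperplane $H\leq V$, fix $l_H\in V^*$ with kernel $H$. We write
$\gamma\otimes l$ for the map $v\mapsto l(v)\gamma$. A reflection about $H$ has
the form $1+\gamma\otimes l_H$, and $\gamma$ is its {\bf root}. Let
$$\Gamma_H=\{\gamma\in H:\ 1+\gamma\otimes l_H\in G\}$$
be the additive group of transvection roots, let $B_H$ be its $\F$-span, and put
$b_H=\dim B_H$. Let $B_H^+$ be the span of the roots of all reflections in $G_H$,
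and let $e_H=|\det G_H|$. If $H$ is not a reflecting hyperplane, these spaces are
zero and $e_H=1$.

The group $G_H$ is generated by its transvections and a diagonalizable element
$s_H$ of order $e_H$. Conjugation by $s_H$ shows that $\Gamma_H$ is stable under
multiplication by $\det s_H$. We call a basis $v_1,\ldots,v_n$ of $V$
{\bf standard} for $H$ if $v_1,\ldots,v_{b_H}$ span $B_H$, $v_1,\ldots,v_{n-1}$
span $H$, and $v_n$ is an eigenvector of $s_H$ with $l_H(v_n)=1$. The dual basis
is denoted $z_1,\ldots,z_n$, so $z_n=l_H$. If $e_H>1$, then
$B_H^+=B_H\oplus\F v_n$.

A form $\om=\sum u_i\,dz_i$ and a vector $v$ give a polynomial
$\om(v)=\sum u_iz_i(v)$. For a subspace $B$, we write $f\mid\om(B)$ if $f$
divides $\om(v)$ for all $v\in B$. Suppose that for finitely many hyperplanes $H$
we are given a finite chain of subspaces $V\geq V_H^1\geq V_H^2\geq\cdots$. We
call
$$L=\{\om\in\Om^1:\ l_H^k\mid\om(V_H^k)\text{ for all }H,k\}$$
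a {\bf divisibility module}, and we put $Q_L=\prod_{H,k}l_H^{\dim V_H^k}$. These
modules are modeled on the derivation modules of multiarrangements \cite{ziegler}
and on Klyachko's description of toric vector bundles by filtrations
\cite{klyachko}. The {\bf exponents} of a graded free module are the degrees of a
homogeneous basis. As usual, $\doteq$ denotes equality up to a nonzero scalar,
and $\vol=dz_1\wedge\cdots\wedge dz_n$.

\begin{lemma}\label{modules}
Let $L$ be a divisibility module.
\begin{enumerate}
\item $L$ is graded and reflexive. Its localization at a prime $\p$ depends only
on the chains of those $H$ with $l_H\in\p$.
\item Forms $\om_1,\ldots,\om_n\in L$ are a basis if and only if
$\om_1\wedge\cdots\wedge\om_n\doteq Q_L\vol$.
\item If all the given hyperplanes contain a subspace $X$ of codimension two,
then $L$ is free and is extended from the subring $\F[V/X]$.
\item Suppose $L$ is free and $f\Om^1\subseteq L$, with $f\neq0$ homogeneous of
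degree $k$. Then the exponents of $L$ are at most $k$. The number equal to $k$ is
the dimension of $\{v\in V: f\mid\om(v)\text{ for all }\om\in L\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition, $L$ is the intersection of its localizations at primes of height
one, and (1) follows. At $(l_H)$ it has a basis of the form $l_H^{a_i}dz_i$, in
coordinates adapted to the chain at $H$. This gives (2). In (3), the divisibility
conditions are defined over $\F[V/X]$, and a graded reflexive module over a
polynomial ring in two variables is free. For (4), let $\mu_i$ be the exponents.
The rational vector fields that pair with $L$ into $fS$ form a free submodule of
$S\otimes V$ with exponents $k-\mu_i$. Its degree zero part is the stated
subspace.
\end{proof}

Invariant forms are determined in codimension one by the groups $G_H$. This
principle underlies \cite{BC}, and we include a proof of the version we need.

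\begin{lemma}\label{inertia}
Let $\p$ be a prime of $S$ of height one. Put $I=G_H$ if $\p=(l_H)$, and $I=1$ if
$\p$ is not generated by a linear form. Then $S_\p M=S_\p(\Om^1)^I$ and
$S_\p\,dR=S_\p\,d(S^I)$.
\end{lemma}
\begin{proof}
Let $g_1=1,g_2,\ldots,g_k$ represent the cosets $G/I$, and put $\Tr=\sum_jg_j$.
The generic point of $\p$ has stabilizer $I$, and $I$-invariants separate
$I$-orbits. So for each $j>1$ there is $a_j\in S^I$ with $g_ja_j-a_j\notin\p$.
Expand
$$\prod_{j>1}(1\otimes a_j-g_ja_j\otimes1)^2=\sum_i b_i\otimes c_i
\quad\text{in } S\otimes_\F S^I.$$
Then $u=\sum_i b_ic_i\notin\p$. For $j>1$ we have $\sum_ib_i\,g_jc_i=0$ and, by
the Leibniz rule, $\sum_ib_i\,d(g_jc_i)=0$. Hence for $\om\in(\Om^1)^I$ and
$f\in S^I$,
$$u\,\om=\sum_ib_i\Tr(c_i\om),\qquad
u\,df=\sum_ib_i\bigl(d\Tr(c_if)-f\,d\Tr(c_i)\bigr).$$
The reverse inclusions are clear.
\end{proof}

Define the divisibility module
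$$N=N(G)=\{\om\in\Om^1:\ l_H^{e_H}\mid\om(B_H)\text{ and }
l_H^{e_H-1}\mid\om(B_H^+)\text{ for all }H\}.$$
Then $Q_N=\prod_Hl_H^{e_Hb_H+e_H-1}$ is the polynomial in the criterion of
\cite{HS}. The local computations in the next proof are those of
\cite[Lemma~4 and Remark~13]{HS}.

\begin{prop}\label{span}
We have $M\subseteq N$. If $M$ is free over $R$, then $N=SM$ and $N$ is free over
$S$. If $G$ has polynomial invariants, then multiplication
$S\otimes_RM\to N$ is an isomorphism.
\end{prop}
\begin{proof}
Fix $H$ and a standard basis, and abbreviate $l=l_H$, $e=e_H$, $b=b_H$. Any
$\om\in M$ satisfies $g(\om(v))=\om(gv)$. If $t=1+\gamma\otimes l$ with
$\gamma\in\Gamma_H$, then $\om(\gamma)=(t-1)\om(v_n)$ is divisible by $l$. It is
also fixed by $s_H$, so it is divisible by $l^e$. The element $s_H$ multiplies
$\om(v_n)$ by $\det s_H$ and $l$ by $(\det s_H)^{-1}$, so $l^{e-1}$ divides
$\om(v_n)$. Thus $M\subseteq N$.

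The $G_H$-invariant forms
$$l^{e-1}(l\,dz_i-z_i\,dl)\ \ (i\leq b),\qquad dz_j\ \ (b<j<n),\qquad l^{e-1}dl$$
span $N_{(l)}$. By Lemma~\ref{inertia}, $S_\p M=N_\p$ for all $\p$ of height one.
The module $M$ has rank $n$ \cite[Theorem~1]{HS}. So if $M$ is free, then $SM$ is
a free module that agrees with $N$ in codimension one, and $SM=N$.

If $G$ has polynomial invariants, then $\Om^1$ and $S$ are free over $R$. Since
$M$ is the kernel of a map $\Om^1\to\bigoplus_{g\in G}\Om^1$, the module
$S\otimes_RM$ is the kernel of a map of free $S$-modules. It is thus reflexive of
rank $n$. It maps onto $N$ in codimension one, hence isomorphically.
\end{proof}

\section{A Criterion for Freeness in Codimension Two}\label{criterion}

In this section and the next, $\F=\F_q$, where $q$ is a prime or $q=4$, and $p$
is the characteristic. Note that $\F=\F_p[\lambda]$ for every
$\lambda\in\F\setminus\{0,1\}$.

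Let $D_H$ be the largest $\F$-subspace contained in $\Gamma_H$, and put
$r_H=\dim D_H$. If $q$ is prime or $e_H>1$, then $D_H=\Gamma_H=B_H$. Now let
$q=4$ and $t\in\F_4\setminus\F_2$. An additive subgroup $\Gamma$ of an
$\F_4$-space spans $\Gamma+t\Gamma$, and its largest $\F_4$-subspace is
$\Gamma\cap t\Gamma$. Therefore
\begin{equation}\label{count}
\dim_{\F_2}\Gamma=\dim_\F\F\Gamma+\dim_\F(\Gamma\cap t\Gamma).
\end{equation}
So in all cases we may take a standard basis with
$$\Gamma_H=\F v_1+\cdots+\F v_{r_H}+\F_2v_{r_H+1}+\cdots+\F_2v_{b_H},$$
where the $\F_2$-terms occur only if $q=4$ and $e_H=1$.

For a family of integers $\m=(m_H)$ with $e_H\leq m_H\leq q-1$, put
$$N(\m)=\{\om\in N:\ l_H^{m_H}\mid\om(D_H)\text{ for all }H\}.$$
The smallest $\m$ gives $N$. We denote the module for the largest $\m$ by
$E=E(G)$.

\begin{lemma}\label{jacobian}
If $G$ has basic invariants $f_1,\ldots,f_n$, then the $df_i$ are an $S$-basis
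of $E$.
\end{lemma}
\begin{proof}
Fix $H$ and drop the subscripts. By Proposition~\ref{standard}(2), $G_H$ has the
basic invariants
$$z_i^q-z_il^{q-1}\ \ (i\leq r),\qquad z_i^2+z_il\ \ (r<i\leq b),\qquad
z_i\ \ (b<i<n),\qquad l^e.$$
Their derivatives span the same $S$-module as the forms $l^{q-1}dz_i$, $l\,dz_i$,
$dz_i$, $l^{e-1}dl$ in the respective ranges, and these span $E_{(l)}$. By
Lemma~\ref{inertia}, the $df_i$ span $E$ in codimension one. They are therefore a
basis.
\end{proof}

We will pass from $E$ to $N$ by lowering one $m_H$ at a time, in the spirit of
Terao's addition--deletion theorem \cite{terao}. Fix $\m$ and a hyperplane $H$
with $m_H>e_H$, and put $L=N(\m)$ and $l=l_H$. Let $L^-$ and $L^+$ be the modules
obtained by replacing $m_H$ with $m_H-1$ and $m_H+1$. The localization $L_{(l)}$
has a basis
\begin{equation}\label{monomial}
l^{m_H}dz_i\ \ (i\leq r_H),\qquad l^{a_j}dz_j\ \ (j>r_H),
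\end{equation}
and only the first exponent changes for $L^{\pm}$. Hence $L_{(l)}/lL_{(l)}$ is
the direct sum of the images of $lL^-_{(l)}$ and $L^+_{(l)}$. Let $\pi_H$ be the
projection onto the first summand. It has rank $r_H$, preserves degrees, and does
not depend on the coordinates. It fixes the class of $\theta\in L$ exactly when
$\theta\in lL^-$, and it kills this class exactly when $\theta\in L^+$.

We say that $\eta\in E$ has
\begin{itemize}
\item {\bf type I} at $H$ if $l_H^{q-2}\mid\eta$ and $l_H^{q-1}\mid\eta(B_H)$,
\item {\bf type II} at $H$ if $l_H^q\mid\eta(D_H)$.
\end{itemize}
A homogeneous basis of $E$ is {\bf adapted} if each of its elements has type I or
type II at each hyperplane.

\begin{lemma}\label{eigen}
If $E$ has an adapted basis, then each $N(\m)$ has a basis whose elements are
eigenvectors of $\pi_H$ for all $H$ with $m_H>e_H$.
\end{lemma}
\begin{proof}
Let $e_H<q-1$. If $\eta$ has type I at $H$ and $e_H\leq m\leq q-1$, then
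$\eta/l_H^{q-1-m}$ is a polynomial form. It satisfies the conditions at $H$ that
define $N(\m)$ when $m_H=m$. So on $E$, the projection $\pi_H$ fixes the basis
elements of type I and kills those of type II. In particular, exactly $r_H$ have
type I. Divide each basis element by the product of the $l_H^{q-1-m_H}$ over all
$H$ at which it has type I. By Lemma~\ref{modules}(2), the results are a basis of
$N(\m)$. For $m_H>e_H$, each of them lies in $l_HL^-$ or in $L^+$.
\end{proof}

\begin{thm}\label{global}
Let $G$ have basic invariants $f_1,\ldots,f_n$, and suppose $E(G_X)$ has an
adapted basis for every subspace $X\leq V$ of codimension two. Then there are a
homogeneous $R$-basis $\eta_1,\ldots,\eta_n$ of $\bigoplus_iR\,df_i$ and
$G$-stable sets $\A_1,\ldots,\A_n$ of reflecting hyperplanes such that the forms
$$\om_i=\eta_i/\Delta_i,\qquad \Delta_i=\prod_{H\in\A_i}l_H^{\,q-1-e_H},$$
are an $R$-basis of $M$.
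\end{thm}
\begin{proof}
First, suppose $L=N(\m)$ is free and $m_H>e_H$. We claim that $\pi_H$ preserves
$L/l_HL$. This module is free over the normal ring $\F[H]$, so it suffices to
check the claim at each prime $\q\ni l_H$ of height two in $S$. If $\q$ contains
no other $l_{H'}$, then \eqref{monomial} is a basis of $L_\q$. Otherwise $\q$ is
the ideal of $X=H\cap H'$. The groups $G$ and $G_X$ have the same reflections
about hyperplanes containing $X$, so their modules $N(\m)$ agree at $\q$.
Lemma~\ref{eigen} then gives a basis of $L_\q$ consisting of eigenvectors. This
proves the claim.

The two eigenspaces of $\pi_H$ on $L/l_HL$ are graded direct summands, hence
free. Lift homogeneous bases of them to a basis of $L$, and divide the $r_H$
elements of eigenvalue $1$ by $l_H$. By Lemma~\ref{modules}(2), we obtain a basis
of $L^-$. Since $E$ is free, descending induction shows that all the modules
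$N(\m)$ are free. Thus the claim holds for all of them.

Next, let $\bar E=E/S_+E$. For $e_H<q-1$, the projection $\pi_H$ induces a
projection $\bar\pi_H$ of $\bar E$ of rank $r_H$. Any two of these commute.
Indeed, $\pi_H$ and $\pi_{H'}$ act on the free $\F[X]$-module $E/(l_H,l_{H'})E$,
where $X=H\cap H'$. Over the fraction field of $\F[X]$, both are diagonal in an
adapted basis of $E(G_X)$. Choose a homogeneous basis
$\bar\eta_1,\ldots,\bar\eta_n$ of $\bar E$ consisting of common eigenvectors,
and put
$$\A_i=\{H:\ e_H<q-1,\ \bar\pi_H\bar\eta_i=\bar\eta_i\}.$$
Each $H$ with $e_H<q-1$ lies in exactly $r_H$ of these sets.

The group $G$ acts trivially on $\bar E$, which is spanned by the classes of the
$df_i$. Since $g\pi_Hg^{-1}=\pi_{gH}$, each $\A_i$ is $G$-stable, and $\Delta_i$
is a semi-invariant. Let $s$ be a reflection about $H$. The exponent of $l_H$ in
$\Delta_i$ is a multiple of $e_H$, so $s$ fixes this factor. It also fixes the
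cofactor, which is a semi-invariant of $s$ that does not vanish on $H$. As $G$ is
generated by reflections, $\Delta_i\in R$.

We now lift $\bar\eta_i$ to $E\cap\Delta_iN$. Suppose it has a homogeneous lift
$\Delta\theta$, where $\theta\in L=N(\m)$ and $\Delta=\prod_Hl_H^{q-1-m_H}$ is a
proper divisor of $\Delta_i$. (Note that $\Delta L\subseteq E$. We start with
$\Delta=1$.) Pick $H\in\A_i$ with $m_H>e_H$. By the claim,
$\theta=\theta'+\theta''$ with $\theta'\in l_HL^-$ and $\theta''\in L^+$
homogeneous. If $m_H<q-1$, then $\Delta\theta''\in l_HE$. If $m_H=q-1$, then the
class of $\Delta\theta''$ in $\bar E$ is $(1-\bar\pi_H)\bar\eta_i=0$. In both
cases $\Delta\theta'\in l_H\Delta L^-$ is again a lift of $\bar\eta_i$.
Repeating this step gives a lift in $E\cap\Delta_iN$.

Finally, put $E_R=\bigoplus_iR\,df_i$. By Proposition~\ref{span},
Lemma~\ref{jacobian} and the flatness of $S$ over $R$,
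$$E\cap\Delta_iN=S\otimes_R(E_R\cap\Delta_iM).$$
Hence $\bar\eta_i$ has a homogeneous lift $\eta_i\in E_R\cap\Delta_iM$, and these
lifts are a basis of $E_R$. The wedge product of the invariant forms
$\om_i=\eta_i/\Delta_i$ is, up to a scalar,
$$Q_E\prod_Hl_H^{-r_H(q-1-e_H)}\,\vol=Q_N\vol.$$
So the $\om_i$ are an $S$-basis of $N$. By uniqueness, the coefficients of an
invariant form in this basis are invariant.
\end{proof}

\section{Pointwise Stabilizers of Subspaces of Codimension Two}\label{local}

We now verify the hypothesis of Theorem~\ref{global}. Up to the end of
Proposition~\ref{adapted}, $G$ has polynomial invariants and fixes pointwise a
subspace $X$ of codimension two. The letter $H$ ranges over the $q+1$ hyperplanes
containing $X$, and $Q=\prod_Hl_H$. Let $A=\F[V/X]=\F[y,z]$, with linear part
$A_1$. Let $U$ be the kernel of the action of $G$ on $V/X$. We identify $U$ with
an additive subgroup of $X\otimes A_1$ by $u\mapsto u-1$. Conjugation by $G$ then
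acts through the second factor.

\begin{lemma}\label{retract}
Suppose $V=C\oplus V'$ and $G=K\rtimes G'$, where $K$ acts trivially on $V/C$,
and $G'$ preserves $V'$ and fixes $C$ pointwise. Then $G'$ acting on $V'$ and $K$
acting on $V$ have polynomial invariants.
\end{lemma}
\begin{proof}
Restriction to $V'$ is a graded retraction of $R$ onto its subring
$R'=\F[V/C]^G\cong\F[V']^{G'}$. So a minimal homogeneous generating set of $R'$
extends to one of $R$. Hence $R'$ is polynomial and $R=R'[h_1,\ldots,h_c]$, with
$c=\dim C$ and $\prod\deg h_i=|G|/|G'|=|K|$. The $h_i$ and a basis of $(V/C)^*$
form a system of parameters fixed by $K$, and Proposition~\ref{standard}(2)
applies.
\end{proof}

\begin{lemma}\label{orbit}
Suppose $\bigcap_HD_H=0$. Then:
\begin{enumerate}
\item The basic invariants have degree less than $q^2$.
\item If $v\in H$ and $0\neq\gamma\in D_H$, then the orbit $Gv$ does not contain
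$v+\F\gamma$.
\item The sum of the spaces $D_H\cap X$ is direct.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Q^{q-1}\Om^1\subseteq E$, and $\deg Q^{q-1}=q^2-1$. The vectors $v$ with
$Q^{q-1}\mid\om(v)$ for all $\om\in E$ are those in $\bigcap_HD_H$. So (1)
follows from Lemmas~\ref{modules}(4) and \ref{jacobian}.

For (2), take a standard basis with $v_1=\gamma$. A basic invariant $f$ is a
polynomial in $z_1^q-z_1l_H^{q-1},z_2,\ldots,z_n$. Since $v\in H$, we have
$f(v+t\gamma)=\phi(t^q)$ for a polynomial $\phi$, and $\deg\phi<q$ by (1). If
$v+\F\gamma\subseteq Gv$, then $\phi$ is constant on $\F$, hence constant. The
coefficient of $t^{\deg f}$ in $f(v+t\gamma)$ is $f(\gamma)$. So all basic
invariants vanish at $\gamma$, which is impossible.

For (3), take $v\in H\setminus X$. Its $U$-orbit contains
$v+\sum_{H'\neq H}(D_{H'}\cap X)$, and we apply (2).
\end{proof}

The next lemma is needed only for $\F_4$, where $B_H$ can be larger than $D_H$.

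\begin{lemma}\label{four}
Suppose $q=4$, $G=U$ and $\bigcap_HD_H=0$. Then the $A$-module
$$E_X=\{\om\in A\otimes X^*:\ l_H\mid\om(B_H),\ l_H^3\mid\om(D_H)
\text{ for all }H\}$$
has a homogeneous basis whose elements have type I or type II at each $H$.
\end{lemma}
\begin{proof}
Let $N_X\supseteq E_X$ be defined by the conditions $l_H\mid\om(B_H)$ alone. Both
modules are free of rank $a=\dim X$. Let $\mu_1\leq\cdots\leq\mu_a$ and
$\nu_1\leq\cdots\leq\nu_a$ be the exponents of $E_X$ and $N_X$. By
Lemma~\ref{orbit}(3), $D=\sum_HD_H$ is a direct sum. Put $r=\dim D$. By
Lemma~\ref{modules}(2),
$$\sum\mu_i=\sum\nu_i+2r.$$
The exponents of $E$ are the $\mu_i$ and two zeros, and the degrees of the basic
invariants have product $|U|$. With Lemma~\ref{orbit}(1), this gives
$\mu_i=2^{k_i}-1$, where $k_i\leq3$ and $\sum k_i=\dim_{\F_2}U$. Moreover,
$\nu_i\leq\mu_i$ and $\nu_i\leq\deg Q=5$. The two modules agree in degree zero,
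so $\nu_i=0$ only if $\mu_i=0$.

Consider the perfect pairing $(\theta,\gamma\otimes l)\mapsto\theta(\gamma)\wedge l$
of $A_1\otimes X^*$ and $X\otimes A_1$ with values in $\bigwedge^2A_1$. The degree
one part of $N_X$ is the annihilator of $\sum_HB_H\otimes l_H$. This subspace of
$\F U$ therefore has dimension $\sum\min(\nu_i,2)$. In addition, $U$ contains the
$r$-dimensional $\F$-space $\bigoplus_HD_H\otimes l_H$. By \eqref{count},
$\sum k_i\geq\sum\min(\nu_i,2)+r$. Eliminating $r$, we obtain
$$\sum(\mu_i-2k_i)\leq\sum\bigl(\nu_i-2\min(\nu_i,2)\bigr).$$
A term on the left is $0,-1,-1,1$ for $\mu_i=0,1,3,7$. A term on the right is
$0,-1,-2,-1,0,1$ for $\nu_i=0,\ldots,5$. So each term on the left is at least the
corresponding term on the right, and equality holds throughout:
$$(\mu_i,\nu_i)\in\{(0,0),\,(1,1),\,(3,1),\,(3,3),\,(7,5)\}.$$
Let $(7,5)$ occur $c$ times. Then $(3,1)$ occurs $r-c$ times.

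By Lemma~\ref{modules}(4), $C=\bigcap_HB_H$ has dimension $c$. Elements of $N_X$
of degree less than $5$ vanish on $C$. So restriction $E_X\to A\otimes C^*$ has a
free image with $c$ generators of degree $7$, and its kernel $E'$ is the submodule
generated in degrees at most $3$. In codimension one, the image is defined by the
conditions $Q\mid\om$ and $l_H^3\mid\om(D_H\cap C)$. Hence
$7c=5c+2\sum_H\dim(D_H\cap C)$, which means that $C=\bigoplus_H(D_H\cap C)$.
Choose a basis $\gamma_1,\ldots,\gamma_r$ of $D$ such that
$\gamma_j\in D_{H_j}$ and $\gamma_1,\ldots,\gamma_c$ span $C$.

To $\theta\in N_X$ of degree one we attach the scalars
$\theta(\gamma_j)/l_{H_j}$ for $c<j\leq r$. The kernel of this linear map is the
degree one part of $E_X$, which has codimension $r-c$. So the map is onto, and for
$c<i\leq r$ there is $\theta_i\in N_X$ of degree one with
$\theta_i(\gamma_j)=\delta_{ij}l_{H_j}$ for all $j$. For $i\leq c$, put
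$\theta_i=Qx_i$, where $x_i\in X^*$ satisfies $x_i(\gamma_j)=\delta_{ij}$ for all
$j$. Each form $\eta_i=l_{H_i}^2\theta_i$ lies in $E_X$. It has type I at $H_i$
and vanishes on $D_H$ for $H\neq H_i$.

The forms $\eta_1,\ldots,\eta_c$ map to a basis of $E_X/E'$. The generators of
$E'$ of degree at most one vanish on $D$, so the cubic forms
$\eta_{c+1},\ldots,\eta_r$ are part of a homogeneous basis of $E'$. Any other
cubic element $\eta$ of this basis has $\eta(\gamma_j)\in\F\,l_{H_j}^3$ for $j>c$.
After subtracting scalar multiples of $\eta_{c+1},\ldots,\eta_r$, it vanishes on
$D$ and so has type II everywhere.
\end{proof}

\begin{prop}\label{adapted}
If $G$ has polynomial invariants and fixes pointwise a subspace $X$ of
codimension two, then $E$ has an adapted basis.
\end{prop}
\begin{proof}
Say that a decomposition $V=\bigoplus V_j$ {\bf splits the root spaces} if each
of $D_H$, $B_H$, $B_H^+$ is the sum of its intersections with the $V_j$. Then
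$E=\bigoplus E_j$, where $E_j$ consists of the forms in $E$ that vanish on the
other summands, and we may treat each $E_j$ separately. Any homogeneous basis of
$E_j$ will do if $V_j$ is a line or if $V_j\cap D_H=0$ for all $H$. In
particular, we are done if all root spaces occur in one flag, apart from one
further subspace, since some basis of $V$ is compatible with both.

We first reduce to the case $\bigcap_HD_H=0$. Let $C=\bigcap_HD_H\leq X$, and
choose a complement $V'$ to $C$ in $V$. Then $K=1+C\otimes A_1$ is a normal
subgroup of $G$, with complement $G'=\{g\in G:(g-1)V\subseteq V'\}$. The root
spaces of $G$ are the direct sums of $C$ with those of $G'$, and the numbers $e_H$
agree. We decompose $C$ into lines and, by Lemma~\ref{retract}, replace $(G,V)$
with $(G',V')$. Now Lemma~\ref{orbit} applies.

\smallskip
\emph{Case 1: some $H$ with $D_H\neq0$ is not $G$-stable.}
Let $H'=gH\neq H$. Since $g$ fixes $X$ pointwise, $D_H\cap X=D_{H'}\cap X$, and
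this space is zero by Lemma~\ref{orbit}(3). So $D_H$ and $D_{H'}$ are lines, and
$V_0=D_H\oplus D_{H'}$ is a complement to $X$. The corresponding transvections
generate $T=\Sl(V_0)\leq G$. The additive span of $T$ in
$\operatorname{End}(A_1)$ is everything, so $U=C'\otimes A_1$ for a subspace $C'$.
As $C'$ lies in every $D_H$, the group $U$ is trivial. Hence $T=G\cap\Sl(V)$ is
normal in $G$, and $V_0=\sum_{t\in T}(t-1)V$ is $G$-stable.

All roots now lie in $V_0$. For every $H$ we have $D_H=B_H=H\cap V_0$, and $e_H$
has a common value $e$. If $v$ spans $H\cap V_0$, then
$(y\,dz-z\,dy)(v)\doteq l_H$ and $(y^qdz-z^qdy)(v)\doteq l_H^q$. So
$$Q^{q-2}(y\,dz-z\,dy)\qquad\text{and}\qquad Q^{e-1}(y^qdz-z^qdy)$$
lie in $E$ and have type I and type II, respectively, at every $H$. Their wedge
product is $Q^{q+e-2}dy\wedge dz$ up to a scalar. Together with the constant
forms vanishing on $V_0$, they are an adapted basis.

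\smallskip
In the remaining cases, every $H$ with $D_H\neq0$ is $G$-stable. We may assume
there is one, say $H_0=\ker z$. A reflection about $H\neq H_0$ preserves $H_0$, so
its root lies in $H_0$. In particular, $B_H\leq X$ for $H\neq H_0$. Let $P$ be the
normal subgroup acting trivially on $H_0/X$ and $V/H_0$. For $g\in P$, write
$y\circ g=y+c(g)z$. Then $c$ is a homomorphism with kernel $U$. Its image
$\Lambda\leq\F$ is stable under multiplication by the determinant of any
reflection in $G$.

\smallskip
\emph{Case 2: $\Lambda\neq\F$.}
We claim that $G=U\rtimes G'$, where $G'$ preserves a complement $V_0$ to $X$. If
$\Lambda=0$, then $|G/U|$ is prime to $p$, and the claim follows from the theorems
of Schur--Zassenhaus and Maschke. Otherwise $q=4$ and $|\Lambda|=2$, so all
reflections are transvections. Then $G=U\rtimes\langle t\rangle$ for a
transvection $t$ about $H_0$, and we let $V_0$ be spanned by the root of $t$ and a
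vector outside $H_0$.

If $ug'$ fixes $H$ pointwise, with $u\in U$ and $g'\in G'$, then so do $u$ and
$g'$, as one sees by applying it to $H\cap V_0$. Hence $V=X\oplus V_0$ splits the
root spaces, and their intersections with $X$ are the root spaces of $U$. Since
$\Lambda\neq\F$, no $D_H$ meets $V_0$. It remains to treat $X$. If $q$ is prime,
then the spaces $B_H^+\cap X=B_H\cap X=D_H\cap X$ are independent by
Lemma~\ref{orbit}(3), and $X$ splits into lines. If $q=4$, then the summand of $E$
belonging to $X$ is the same for $G$ as for $U$, because $B_H=D_H$ whenever
$e_H>1$. The group $U$ has polynomial invariants by Lemma~\ref{retract}, and
Lemma~\ref{four} applies.

\smallskip
\emph{Case 3: $\Lambda=\F$.}
Now $P$ is transitive on the $q$ hyperplanes $H\neq H_0$. They therefore have
$D_H=0$, a common value $e$ of $e_H$, and a common space $B=B_H\leq X$. If $e=1$,
the root spaces are $B$ and the flag at $H_0$, and we are done.

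Let $e>1$. Then $B=0$, since $B_H=D_H$. Choose a reflection $s$ about $\ker y$
with root $v\in H_0$, and write $sv=\lambda v$, where $\lambda\neq1$. If
$\xi\otimes y+\xi'\otimes z$ lies in $U$, then conjugation by $s$ shows that
$(\lambda^{-1}-1)\xi\otimes y\in U$. So $\xi\in B=0$, and $U$ fixes $v$.
Consequently,
$$gv=v+\xi(c(g))\qquad\text{for } g\in P,$$
where $\xi:\F\to X$ is additive. Conjugating by $s$ gives
$\xi(\lambda c)=\lambda^{-1}\xi(c)$. Since $\F=\F_p[\lambda]$, we get
$Pv=v+\F\xi_0$ with $\xi_0=\xi(1)$. The spaces $B_H^+$ for $H\neq H_0$ are the
lines through the vectors in $Pv$.

If $\xi_0=0$, the root spaces are one line and the flag at $H_0$, and we are done.
If $\xi_0\neq0$, then $\xi$ is injective. The transvections about $H_0$ fix $v$,
so they lie in $U$, and $D_{H_0}\leq X$. By Lemma~\ref{orbit}(2),
$\xi_0\notin D_{H_0}$. Hence $D_{H_0}$ has a complement $V'$ containing $v$ and
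$\xi_0$. The decomposition $V=D_{H_0}\oplus V'$ splits the root spaces, no $D_H$
meets $V'$, and $D_{H_0}$ splits into lines.
\end{proof}

By Proposition~\ref{standard}(1), we may apply Proposition~\ref{adapted} to the
pointwise stabilizers in any group with polynomial invariants. So
Theorem~\ref{global} gives the following.

\begin{thm}\label{free}
Let $q$ be a prime or $q=4$, and let $G\leq\Gl_n(\F_q)$ have basic invariants
$f_1,\ldots,f_n$. Then $(\Om^1)^G$ is a free $\F_q[V]^G$-module. It has a basis
$$\om_i=\eta_i\Big/\prod_{H\in\A_i}l_H^{\,q-1-e_H}\qquad(i=1,\ldots,n),$$
where $\eta_1,\ldots,\eta_n$ is a homogeneous basis of $\bigoplus_iR\,df_i$ and
each $\A_i$ is a $G$-stable set of reflecting hyperplanes.
\end{thm}

\section{Groups Whose Invariant 1-Forms Are Not Free}\label{examples}

In this section, $\F$ has characteristic $p>0$. We describe group elements by
substitutions and omit the coordinates that they fix.

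\subsection{Groups with Polynomial Invariants}
Let $V=\F^5$ have coordinates $x,u,z,y,w$ and dual basis $v_x,\ldots,v_w$. For a
nonzero finite additive subgroup $\Lambda\leq\F$, put
$$F(T)=\prod_{\lambda\in\Lambda}(T+\lambda y).$$
This polynomial is additive in $T$. Both families of examples come from the next
lemma.

\begin{lemma}\label{extend}
Let $G'\leq\Gl(V)$ be a finite group that fixes the vectors $v_x,v_u,v_w$ and the
forms $y,w$. Suppose that:
\begin{enumerate}
\item $G'$ has basic invariants $f,f_2,f_3,y,w$, where $f=F(x)-h$ and
$h,f_2,f_3\in\F[u,z,y]$.
\item The pointwise stabilizer of $\ker y$ in $G'$ consists of the substitutions
$x\mapsto x+\lambda y$ with $\lambda\in\Lambda$. For every other hyperplane $H$,
we have $v_x\notin B_H^+$.
\item No $\om\in N(G')$ of degree one has $\om(v_x)=y$.
\end{enumerate}
Then $G=G'\times\langle x\mapsto x+w\rangle$ has polynomial invariants, and
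$(\Om^1)^G$ is not free.
\end{lemma}
\begin{proof}
By Proposition~\ref{standard}(2), $f^p-fF(w)^{p-1},f_2,f_3,y,w$ are basic
invariants for $G$. If $g\in G\setminus G'$, then the image of $g-1$ contains
$v_x$. So the reflections in $G\setminus G'$ are the substitutions
$x\mapsto x+kw+\lambda y$ with $k\in\F_p^\times$ and $\lambda\in\Lambda$. Hence
$$N(G)=\{\om\in N(G'):\ F(w)\mid\om(v_x)\}.$$
With $J=\{\om(v_x):\om\in N(G')\}$, we obtain an exact sequence
$$0\to N(G)\to N(G')\to S/(F(w))\to S/(J,F(w))\to0.$$
By Lemma~\ref{modules}(3), $N(G')$ is free and the ideal $J$ is generated in
$\F[y,z]$. As $F(w)$ is monic in $w$, it is not a zero divisor on $S/J$.

Suppose $(\Om^1)^G$ is free. Then $N(G)$ is free by Proposition~\ref{span}, so
$S/(J,F(w))$ has projective dimension at most $2$. Hence $S/J$ has projective
dimension at most $1$, and $J$ is principal. By (2), $J$ agrees with $(y)$ at
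every prime of height one. Thus $J=(y)$, contrary to (3).
\end{proof}

\begin{thm}\label{counter}
Let $\F$ be a field of characteristic $p>0$ other than $\F_p$ and $\F_4$. Then
there is a finite group $G\leq\Gl_5(\F)$ with polynomial invariants for which
$(\Om^1)^G$ is not a free $\F[V]^G$-module.
\end{thm}
\begin{proof}
Either $[\F:\F_p]\geq3$, or $\F=\F_{p^2}$ with $p$ odd. In each case we construct
a group $G'$ as in Lemma~\ref{extend}.

Suppose first that $[\F:\F_p]\geq3$. Choose an additive subgroup $\Sigma\leq\F$ of
order $p^3$, and put $l_c=cz+c^py$ for $c\in\Sigma$. For nonzero $c,c'$, the forms
$l_c$ and $l_{c'}$ are proportional only if $c'\in\F_pc$. Let $\Lambda$ be
generated by the elements $c^{p^2+p-1}$ with $c\in\Sigma$. Let $G'$ be the group
of order $p^3|\Lambda|$ consisting of the substitutions
$$u\mapsto u+l_c,\qquad x\mapsto x+c^{p^2}z+\lambda y
\qquad(c\in\Sigma,\ \lambda\in\Lambda).$$
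For $c\neq0$, this is a reflection exactly when $\lambda=c^{p^2+p-1}$. Its
hyperplane is then $\ker l_c$, and its root is proportional to
$v_u+c^{p^2-1}v_x$. This gives (2).

For (1), we look for $h(u)=a_0u+a_1u^p+a_2u^{p^2}$ with $h(l_c)=F(c^{p^2}z)$ for
all $c\in\Sigma$. Both sides are additive in $c$, so it is enough to solve these
equations for an $\F_p$-basis $c_1,c_2,c_3$ of $\Sigma$. In Cramer's rule, the
denominator is the Moore determinant $\det(l_{c_i}^{p^j})$. Up to a scalar, it is
the product of the $l_c$ with one $c$ from each $\F_p$-line in $\Sigma$, so it is
squarefree. Each numerator is divisible by each $l_c$. Indeed, a change of basis
only rescales the numerators, so we may take $c_1=c$. Then $l_c$ divides the first
row, because $c^{p^2}z+c^{p^2+p-1}y=c^{p^2-1}l_c$ is a factor of $F(c^{p^2}z)$.
Thus $a_j\in\F[y,z]$, and $h$ is homogeneous of degree $|\Lambda|$. The invariants
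$$F(x)-h(u),\qquad\prod_{c\in\Sigma}(u+l_c),\qquad z,\qquad y,\qquad w$$
form a system of parameters whose degrees have product $|G'|$. So they are basic.

For (3), suppose $\om\in N(G')$ has degree one and $\om(v_x)=y$. Then $l_c$
divides $\om(v_u)+c^{p^2-1}y$ for $c\neq0$. Evaluate at the point with $y=c$,
$z=-c^p$ and the other coordinates zero. This gives
$$\alpha c+\beta c^p+c^{p^2}=0\qquad\text{for all }c\in\Sigma,$$
with constants $\alpha,\beta$. That is impossible, since $|\Sigma|=p^3$.

\smallskip
Now suppose that $\F=\F_q$ with $q=p^2$ odd. Take $\Lambda=\F$, so that
$F(T)=T^q-Ty^{q-1}$. Let $G'$ be the group of order $2q^2$ consisting of the
substitutions
$$z\mapsto\epsilon z+cy,\qquad u\mapsto u+2\epsilon cz+c^2y,\qquad
x\mapsto x+\epsilon c^pz+\lambda y,$$
where $\epsilon=\pm1$ and $c,\lambda\in\F$. It fixes $\sigma=z^2-uy$. For
$\epsilon=1$, we get a reflection only if $c=0$. For $\epsilon=-1$, we get a
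reflection exactly when $\lambda=c^{p+1}/2$. Its hyperplane is then
$\ker(2z-cy)$, and its root is proportional to $v_z+cv_u+\frac12c^pv_x$. This
gives (2).

Since $\sigma^{(p+q)/2}=(\sigma^p)^{(p+1)/2}\equiv z^{p+q}$ modulo $y^p$, the
quotient
$$h=\frac{z^pF(z)-\sigma^{(p+q)/2}}{y^p}$$
is a polynomial of degree $q$. The substitution above sends $F(z)$ to
$\epsilon F(z)$. It therefore adds $\epsilon c^pF(z)$ to both $h$ and $F(x)$. The
invariants
$$F(x)-h,\qquad\prod_{c\in\F}(u+2cz+c^2y),\qquad\sigma,\qquad y,\qquad w$$
form a system of parameters whose degrees have product $2q^2$. This gives (1).

For (3), suppose $\om\in N(G')$ has degree one and $\om(v_x)=y$. Then $2z-cy$
divides $\om(v_z)+c\,\om(v_u)+\frac12c^py$. Evaluating at $y=2$, $z=c$ and the
other coordinates zero gives
$$\alpha_0+\alpha_1c+\alpha_2c^2+c^p=0\qquad\text{for all }c\in\F,$$
with constants $\alpha_i$. That is impossible, since $2<p<q$.
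\end{proof}

Combining Solomon's theorem with Theorems~\ref{free} and \ref{counter}, we obtain
the result announced in the introduction.

\begin{thm}\label{main}
The following are equivalent for a field $\F$:
\begin{enumerate}
\item For every $n$ and every finite group $G\leq\Gl_n(\F)$ with polynomial
invariants, $(\Om^1)^G$ is a free $\F[V]^G$-module.
\item $\F$ has characteristic zero, is a prime field, or has four elements.
\end{enumerate}
\end{thm}

\begin{remark}
We do not know whether five is the smallest possible dimension in
Theorem~\ref{counter}. We also do not know whether the forms $\eta_i$ in
Theorem~\ref{free} can always be taken to be the derivatives of a set of basic
invariants.
\end{remark}

\subsection{Arbitrary Reflection Groups}
Theorem~\ref{free} becomes false if we assume only that $G$ is generated by
reflections.

\begin{prop}\label{nonpoly}
Over every field of characteristic $p>0$, there is a reflection group in dimension
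five whose invariant $1$-forms are not free. The same holds in dimension three for
$\operatorname{SU}_3(q)\leq\Gl_3(\F_{q^2})$ with $q>2$.
\end{prop}
\begin{proof}
Let $G$ act on the coordinates $x_1,x_2,y_1,y_2,y_3$ by
$$x_1\mapsto x_1+a_1y_1+a_3y_3,\qquad x_2\mapsto x_2+a_2y_2+a_3y_3
\qquad(a_i\in\F_p).$$
The reflections are the elements with exactly one $a_i\neq0$. So $N$ is the direct
sum of $\bigoplus_jS\,dy_j$ and
$$\{u_1dx_1+u_2dx_2:\ y_1\mid u_1,\ y_2\mid u_2,\ y_3\mid u_1+u_2\}.$$
The second summand is isomorphic to the module of relations among $y_1,y_2,y_3$,
which is not free. By Proposition~\ref{span}, $M$ is not free.

For $q>2$, the group $\operatorname{SU}_3(q)$ is generated by its reflections.
These are the transvections with isotropic root $v$ and hyperplane $v^\perp$. An
isotropic vector $v\neq0$ lies on only one reflecting hyperplane, namely
$v^\perp$. Hence evaluating the coefficients of the forms in $N$ at the point $v$
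yields all of $(V/\F v)^*$. If $M$ were free, then $N=SM$, and these covectors
would be fixed by the stabilizer of $v$. The stabilizer would then consist of the
identity and transvections about $v^\perp$, and would have order $q$. Its order
is $q^3$.
\end{proof}

\begin{remark}
Theorem~\ref{free} does not extend to derivations, for which the same question is
posed in \cite[Section~3]{HaS2}, or to forms of higher rank. (A counterexample for
2-forms, without polynomial invariants, is \cite[Example~3.15]{HaS2}.) Put
$l_i=y_i$ for $i\leq3$ and $l_4=y_1+y_2+y_3$. Let $G\leq\Gl_7(\F)$ consist of the
substitutions $x_i\mapsto x_i+a_il_i$, with $a_i\in\F_p$ and $1\leq i\leq4$. It
has the basic invariants $y_j$ and $x_i^p-x_il_i^{p-1}$.

The $y$-part of an invariant derivation lies in
$$\mathcal D=\Bigl\{\theta\in\bigoplus_jR\,\partial_{y_j}:\
l_i\mid\theta(l_i)\text{ for all }i\Bigr\}.$$
Conversely, each $\theta\in\mathcal D$ lifts to the invariant derivation
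$\theta+\sum_i(\theta(l_i)/l_i)\,x_i\partial_{x_i}$. So $\mathcal D$ is a direct
summand of $(S\otimes V)^G$. It is isomorphic to the sum of $R$ and the module of
relations among $y_1,y_2,y_3$ over $R$, and so it is not free. Thus
$(S\otimes V)^G$ is not free. Since $G\leq\Sl_7(\F)$, this module is isomorphic to
the module of invariant 6-forms.
\end{remark}

\end{document}
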